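\documentclass{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\uk}{{\underline k}}
\newcommand{\um}{{\underline m}}
\newcommand{\un}{{\underline n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}
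\newcommand{\rprod}{\sideset{}{^*}\prod}

\title[Short proofs of three period formulas]{Short proofs of the period formulas for modular forms on quaternion algebras over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three formulas of Guitart and Molina that relate periods of quaternionic modular forms to special values of $L$-functions, and of the Gross formula in higher cohomology behind the second of them. The number field and the even weight are arbitrary. The archimedean theory is reduced to the Fourier transform of one rational function, and the cup product is evaluated with the Hodge star. We also settle a sign in the normalization of the periods.
\end{abstract}

\maketitle

\section{Introduction}

The Eichler--Shimura class of a newform becomes rational after division by a period, and such periods govern the special values of its $L$-functions. Guitart and Molina \cite{GM} made this precise in three formulas, which they applied to the conjectures of Oda and of Prasanna--Venkatesh. The purpose of this note is to prove these formulas by a much shorter route.

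\subsection{Statement of the main results}

Let $B$ be a quaternion algebra over a number field $F$, and put $G=B^\times/F^\times$. The set $\Sigma_B$ of infinite places that split $B$ consists of $r_{1,B}$ real and $r_2$ complex places, and there are $r_1^B$ other infinite places. We write $d_F$ for the different of $F$ and $|\mathfrak a|$ for the norm of an ideal $\mathfrak a$.

Fix an automorphic representation $\pi$ of $G$ of weight $\uk=(k_\nu)_{\nu:F\hookrightarrow\C}$, with $k_\nu=2n_\nu+2\geq2$ even, whose Jacquet--Langlands lift $\Pi$ to $\PGL_2$ is cuspidal of conductor $N$. As in \cite{GM}, the newform of $\pi$ is taken with respect to an Eichler order of discriminant $N$, so the finite primes that ramify in $B$ divide $N$ exactly once. Let $L_\uk$ be the fixed field of the stabilizer of $\uk$ in $\mathrm{Gal}(\bar\Q/\Q)$, and let $L_\Pi$ be generated over $L_\uk$ by the Hecke eigenvalues.

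A sign vector $\eps\in\{\pm1\}^{\Sigma_B}$ has \emph{lowest} (resp.\ \emph{highest}) \emph{degree} if it is $+1$ (resp.\ $-1$) at every complex place. In both cases it determines a period $\Omega^\pi_\eps\in\C^\times/L_\Pi^\times$; see \S\ref{sec:periods}. We put $s_\eps=\#\{\sigma:\eps_\sigma=-1\}$ and $\pi^{\uk}=\pi^{\sum k_\nu}$. Global $L$-functions are taken without archimedean factors.

\begin{proposition}[{cf.\ \cite[Corollary 5.12]{GM}}]\label{prop1}
Let $\rho$ be a Hecke character of $F$ of finite order, with Gauss sum $\mathfrak g(\rho)$, and put $\eps_\sigma=\rho_\sigma(-1)$ for $\sigma\mid\infty$. Then
\[
\frac{L(1/2,\Pi,\rho)}{|d_F|^{1/2}\,(2\pi)^{\uk/2}\,\mathfrak g(\rho)\,\Omega^\Pi_\eps}\in L_\Pi(\rho).
\]
If $\rho$ is quadratic of conductor $D_\rho$, one may replace $\mathfrak g(\rho)$ by $i^{s_\eps}|D_\rho|^{1/2}$.
\end{proposition}

Results of this type go back to Shimura \cite{Sh} and, over general number fields, to Hida \cite{Hi94}.

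For the second result, let $E=F(\sqrt\alpha)\subset B$ be a quadratic \'etale algebra whose set of split infinite places is $\Sigma_B$. Let $D$ be its relative discriminant, $\eta$ its quadratic character, and $T=E^\times/F^\times\subset G$. For $\sigma\in\Sigma_B$ we identify $T(F_\sigma)$ with $F_\sigma^\times$. We consider characters $\chi$ of $T(F)\backslash T(\A)$, of conductor $\fc\subset\cO_F$, subject to the hypothesis of \cite{GM}:

\begin{assumption}\label{ass}
At every finite place $v$:
\begin{enumerate}
\item if $v\mid\fc$, then $\ord_v\fc\geq\ord_vN$; if $v\nmid\fc$ and $E_v$ is a field, then $\ord_vN\leq1$;
\item $\epsilon(1/2,\Pi_v,\chi_v)\,\eta_v(-1)$ is $+1$ if $B_v$ is split and $-1$ otherwise.
\end{enumerate}
\end{assumption}

Put $S=\{v\mid(N,\fc)\}$ and $S_D=\{v\mid(N,D):v\nmid\fc\}$. A superscript $S$ means that the Euler factors at $S$ are omitted.

\begin{proposition}[{cf.\ \cite[Corollary 5.16]{GM}}]\label{prop2}
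Suppose that $\chi^2=1$ and that Assumption \ref{ass} holds. Put $\eps_\sigma=\chi_\sigma(-1)$ for $\sigma\in\Sigma_B$, and $\alpha^{\un}=\prod_\nu\nu(\alpha)^{n_\nu}$. Then
\[
\frac{L^S(1/2,\Pi,\chi)}{(-1)^{s_\eps}\,2^{\#S_D}\,\pi^{r_1^B}\,\pi^{\uk}\,(\Omega^\pi_\eps)^2\,|\fc\, d_F|\,|D|^{-1/2}\,\alpha^{\un}}
\quad\text{is a square in }L_\Pi.
\]
\end{proposition}

This comes from an exact identity, the Gross formula in higher cohomology of Molina (\cite{Mo}, \cite[Theorem 5.15]{GM}). We prove that identity as well, in Theorem \ref{thm:gross}. The sign $(-1)^{s_\eps}$ is not the one printed in \cite{GM}; see \S\ref{sec:sign}.

\begin{proposition}[{cf.\ \cite[Corollary 5.20]{GM}}]\label{prop3}
For every $\eps$ of lowest degree,
\[
\frac{L(1,\Pi,\ad)}{\Omega^\pi_\eps\,\Omega^\pi_{-\eps}\,\pi^{2r_1^B+r_2}\,(\pi i)^{r_{1,B}}\,\pi^{\uk}}\in L_\Pi^\times.
\]
\end{proposition}

The idea of reaching the adjoint value through a cup product is due to Hida \cite{Hi81}. For split $B$ it was carried out by Urban \cite{Ur} over imaginary quadratic fields and by Namikawa \cite{Na} over number fields. See also \cite{BR} for $\mathrm{GL}_n$, where the archimedean constant is not evaluated.

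\subsection{Comparison with the earlier proofs}

The proofs in \cite{GM} and \cite{Mo} are the only ones we know for general $B$. They construct the Eichler--Shimura cocycles from sections of reducible principal series, compute the Lie algebra action on $K$-types, and evaluate cup products and local integrals from the resulting formulas. The finite places are handled by the explicit Waldspurger formula of Cai--Shu--Tian \cite{CST}. Three observations replace most of this work.
\begin{enumerate}
\item The periods do not depend on the scale of the cocycles. Up to scale, the $1$-cocycle at a complex place is multiplication of polynomials. Its values are the functions $z^p(1+|z|^2)^{-k}$, and by Plancherel's formula and the binomial theorem its norm is given by one elementary integral, the same in every weight.
\item The cocycle for $-\eps$ is a multiple of the Hodge star of the cocycle for $\eps$. All unit tangent vectors of a hyperbolic space are conjugate, so the cup product is a sum of equal terms, each of them a Petersson product.
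\item The rational structure of the coefficient module is spanned by powers of quadratic forms, and the torus-invariant vector is one of these powers.
\end{enumerate}

The tools are classical. Polynomial descriptions of the Eichler--Shimura map appear in \cite{Hi94}, the use of Gaussians to compute Whittaker functions is in \cite[\S6]{JL}, and the Hodge star is the familiar link between $H^1$ and $H^2$ of a hyperbolic $3$-manifold. We follow \cite{CST} in combining Waldspurger's formula with the Rankin--Selberg formula. The values in Lemma \ref{lem:finite} are also due to them, with test vectors going back to \cite{GP}, but we include a direct proof.

Beyond the basic local theory of $\mathrm{GL}_2$, the theorems we quote are stated in \S\ref{sec:inputs} and \S\ref{sec:periods}; all of them underlie \cite{GM} too. No result proved in \cite{GM} or \cite{Mo} is used.

\subsection{A sign}\label{sec:sign}

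The newform on $G$ is normalized by means of a Petersson product $\langle\ ,\ \rangle_\lambda$ that involves an auxiliary sign vector $\lambda$. In \cite[\S5.2]{GM} it is said to be independent of $\lambda$, but in fact $\langle\ ,\ \rangle_\lambda=(-1)^{s_\lambda}\langle\ ,\ \rangle_{1}$ by Lemma \ref{lem:real}. So $\lambda$ has to be specified. We always take $\lambda=1$, which gives $\Omega^\pi_\eps=\Omega^\Pi_\eps$ when $B$ is split.

With this choice, $(-1)^{s_\eps}$ appears in Proposition \ref{prop2} and Theorem \ref{thm:gross} where \cite{GM} has $\prod_{\sigma\notin\Sigma_B}(-1)^{n_\sigma}$. That $(-1)^{s_\eps}$ is needed can be seen by taking $E=F\times F$ and squaring Proposition \ref{prop1}. The two statements as printed in \cite{GM} follow from ours if one uses instead $\lambda=\eps$ on $G$ and, on $\PGL_2$, the vector that is $1$ on $\Sigma_B$ and $(-1)^{n_\sigma}$ elsewhere. The applications in \cite{GM} use Proposition \ref{prop2} only modulo $\Q^\times$, where the sign is invisible.

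\medskip

Section \ref{sec:prelim} fixes notation. Sections \ref{sec:arch} and \ref{sec:finite} contain the local computations, and Section \ref{sec:global} the global ones.

\section{Preliminaries}\label{sec:prelim}

At a finite place $v$ we write $\cO_v$, $\varpi_v$, $q_v$ and $d_v$ for the ring of integers, a uniformizer, the residue cardinality and a generator of the different. Put $u(x)=\big(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\big)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$.

We identify $B_\sigma$ with $\mathrm M_2(F_\sigma)$ for $\sigma\in\Sigma_B$, and $B_\sigma\otimes_\R\C$ with $\mathrm M_2(\C)$ at the other infinite places. When $E$ is given, we arrange that it becomes diagonal. Let $K=\prod_{\sigma\mid\infty}K_\sigma$ be the standard maximal connected compact subgroup of $G(F_\infty)$.

For $\sigma\in\Sigma_B$, the space $\fp_\sigma$ of traceless Hermitian matrices in $\mathrm M_2(F_\sigma)$ is the tangent space of hyperbolic $2$- or $3$-space. The element $X_\sigma=\diag(\frac12,-\frac12)$ is a unit vector, and $K_\sigma$ is transitive on the unit sphere.

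\subsection{Haar measures}\label{sec:measures}

Let $\psi$ be the standard character of $\A/F$, with $\psi_\sigma(x)=e^{2\pi i\,\mathrm{Tr}_{F_\sigma/\R}x}$. We use the self-dual measure $dx$ on $F_v$, the measure $d^\times x=\zeta_v(1)\,dx/|x|_v$ on $F_v^\times$, the analogous measure on $E_v^\times$, and the quotient measure on $T(F_v)$. Here $\zeta_\R(1)=1$ and $\zeta_\C(1)=1/\pi$. Thus $d^\times(ye^{i\theta})=\frac2\pi\frac{dy}y\,d\theta$ on $\C^\times$, and
\[
\vol(\C^\times/\R^\times)=2,\qquad \vol(\cO_v^\times)=|d_F|_v^{1/2},\qquad \vol(\cO_{E_v}^\times/\cO_v^\times)=|d_FD|_v^{1/2}.
\]

We give $G(\A)$ the Tamagawa measure, with its usual factorization \cite{Vi,CST}. The units of a maximal order of $B_v$ have volume $\zeta_v(2)^{-1}|d_F|_v^{3/2}$ in $G(F_v)$, divided by $q_v-1$ if $B_v$ is a division algebra. On the identity component $G(F_\infty)_+$, the measure is $\kappa$ times the product of the hyperbolic volume and the probability measure of $K$, where
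\begin{equation}\label{eq:kappa}
\kappa\in\pi^{r_{1,B}+2r_2+2r_1^B}\,\Q^\times.
\end{equation}

\subsection{Integral formulas}\label{sec:inputs}

We realize $\Pi_v$ in its Kirillov model with respect to $\psi_v$. For a unitary character $\chi$ of $F_v^\times$ put
\[
Z(W,\chi)=\int_{F_v^\times}W(t)\chi(t)\,d^\times t,\qquad [W,W']_v=\int_{F_v^\times}W(t)W'(-t)\,d^\times t.
\]
Since $\Pi_v$ is unitary and generic, both integrals converge absolutely and $[\ ,\ ]_v$ is $\PGL_2(F_v)$-invariant. Fubini's theorem gives
\begin{equation}\label{eq:split}
\int_{F_v^\times}[\diag(t,1)W,W']_v\,\chi(t)\,d^\times t=\chi(-1)\,Z(W,\chi)\,Z(W',\chi^{-1}).
\end{equation}

Suppose that for almost all $v$ the number $a_v$ is the Euler factor of a given $L$-value $\mathcal L$. We then write $\prod_v^*a_v=\mathcal L^\Sigma\prod_{v\in\Sigma}a_v$, for any large finite set of places $\Sigma$. Let $(f,f')=\int ff'\,dg$ be the bilinear Petersson pairing, on $G$ or on $\PGL_2$.

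If $f,f'\in\Pi$ have Kirillov functions $\otimes W_v$ and $\otimes W'_v$, then
\begin{align}
\int_{F^\times\backslash\A^\times}f(\diag(t,1))\rho(t)\,d^\times t&=\rprod_vZ(W_v,\rho_v),&\mathcal L&=L(1/2,\Pi,\rho),\label{eq:hecke}\\
(f,f')&=2\rprod_v\frac{[W_v,W'_v]_v}{\zeta_v(1)},&\mathcal L&=\frac{L(1,\Pi,\ad)}{\zeta_F(2)}\neq0.\label{eq:RS}
\end{align}
These are the formulas of Hecke \cite[\S11]{JL} and of Rankin--Selberg \cite[Proposition 2.1]{CST}.

Next, factor the pairing on $\pi$ as $\prod_v(\ ,\ )_v$, and let $f,f'\in\pi$ be pure tensors. For $\chi$ unitary, Waldspurger's formula (\cite[Proposition 7]{Wa}; see \cite[\S2]{CST} for these measures) reads
\begin{equation}\label{eq:wald}
\int_{T(F)\backslash T(\A)}f\chi\;\int_{T(F)\backslash T(\A)}f'\chi^{-1}
=\frac12\rprod_vL(1,\eta_v)\int_{T(F_v)}(tf_v,f'_v)_v\,\chi_v(t)\,dt,
\end{equation}
with $\mathcal L=\zeta_F(2)L(1/2,\Pi,\chi)/L(1,\Pi,\ad)$. For $E=F\times F$ it follows from \eqref{eq:split}--\eqref{eq:RS}.

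Finally, we use the theorem of Tunnell and Saito \cite{Tu,Sa}. Among $\Pi_v$ and its transfer to the division algebra (if there is one), exactly one has a nonzero $(T(F_v),\chi_v^{-1})$-equivariant linear form. It is the one on the algebra that satisfies Assumption \ref{ass}(2).

\subsection{Finite dimensional representations}\label{sec:V}

Let $V(2n)$ be the space of complex binary forms of degree $2n$, with the action $(gP)(x,y)=(\det g)^{-n}P((x,y)g)$ of $\PGL_2(\C)$. It has the basis $\mu_m=x^{n-m}y^{n+m}$, $|m|\leq n$, on which $\diag(t,1)$ acts by $t^{-m}$. The invariant tensor
\[
\Upsilon=(x_1y_2-x_2y_1)^{2n}=\sum_m(-1)^{n+m}\binom{2n}{n+m}\mu_m\otimes\mu_{-m}
\]
is dual to the invariant pairing with $\langle\mu_m,\mu_{-m}\rangle=(-1)^{n+m}\binom{2n}{n+m}^{-1}$.

We use the same notation for the tensor products $V_\sigma=\bigotimes_{\nu\mid\sigma}V(2n_\nu)$ and $V=\bigotimes_{\sigma\mid\infty}V_\sigma$. If $\delta$ is a linear map from one of these spaces to a space with a bilinear form $[\ ,\ ]$, then $[\delta,\delta]$ denotes the value of that form on $(\delta\otimes\delta)\Upsilon$.

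To a traceless matrix $b$ we attach the quadratic form $Q_b=(x,y)\,b\,\binom{y}{-x}$. Then $gQ_b=Q_{gbg^{-1}}$. For $b\in B$ of trace zero, put $Q_b^{\un}=\bigotimes_\nu Q_{\nu(b)}^{n_\nu}\in V$.

\begin{lemma}\label{lem:model}
The $L_\uk$-span of the vectors $Q_b^{\un}$ is a $G(F)$-stable $L_\uk$-structure of $V$, for which $\langle\ ,\ \rangle$ is rational. It contains $\sqrt{\alpha^{\un}}\,\mu_{\underline0}$.
\end{lemma}

\begin{proof}
The group $G(F)$ permutes these vectors and acts irreducibly on $V$, by Zariski density. So they span $V$ over $\C$. By the invariant theory of $\mathrm{SO}_3$, the invariant $\langle Q_b^n,Q_{b'}^n\rangle$ is a polynomial over $\Q$ in the traces of $b^2$, $bb'$ and $b'^2$. Hence $\langle Q_b^{\un},Q_{b'}^{\un}\rangle=\prod_\nu\nu(a_{n_\nu})$ for certain $a_n\in F$, and this product lies in $L_\uk$.

Choose a basis of $V$ among the $Q_b^{\un}$. Its Gram matrix is invertible over $L_\uk$, so every $Q_b^{\un}$ has coordinates in $L_\uk$. For the last claim take $b=\sqrt\alpha$, for which $Q_{\nu(b)}=\pm2\sqrt{\nu(\alpha)}\,xy$.
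\end{proof}

This is the model of \cite[\S2.4]{GM}, because $Q_b^{\un}$ is the image of the Galois-invariant tensor formed by the harmonic parts of the symmetric powers $b^{n_\nu}$.

\section{Local archimedean representations}\label{sec:arch}

In this section the group is $\PGL_2(F_\sigma)$ for an infinite place $\sigma$. If $\sigma$ is complex, the unitarity of $\Pi_\sigma$ forces its two weights to agree. So there is a single weight $k=2n+2$ in all cases. Put
\[
C^j=\Hom_{K_\sigma}\big({\textstyle\bigwedge^j}\fp_\sigma,\Hom(V_\sigma,\Pi_\sigma)\big).
\]
Every element of $C^j$ is a cocycle, since $\Pi_\sigma$ is unitary and has the same Casimir eigenvalue as $V_\sigma$ \cite[II.3.1]{BW}. In particular, the Hodge star of $\fp_\sigma$ takes cocycles to cocycles.

\subsection{The cocycles for $\PGL_2(\R)$}

The weights of $\mathrm{SO}(2)$ in $\Pi_\sigma$ are $\pm k,\pm(k+2),\dots$. The vectors of weight $\pm k$ are spanned by
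\[
w_+(t)=t^{k/2}e^{-2\pi t}\,1_{t>0},\qquad w_-(t)=w_+(-t).
\]
The extreme weights of $\fp_\sigma\otimes V_\sigma$ are $\pm k$. Hence $C^1$ has a basis $c',c''$ with
\[
c'(X_\sigma)P=i^nP(1,-i)\,w_+,\qquad c''(X_\sigma)P=(-i)^nP(1,i)\,w_-.
\]
These are supported on the lines of weight $2$ and $-2$ in $\fp_\sigma\otimes\C$, so they are eigenvectors of $*$ with opposite eigenvalues $\pm i$. Put $c^\pm=c'\pm c''$ and $\delta^\pm=c^\pm(X_\sigma)$. Up to sign, $c^{\mp}$ is then $i*c^\pm$, and
\[
\delta^\pm\mu_m=(-i)^mw_+\pm i^mw_-.
\]

\begin{lemma}\label{lem:real}
We have $Z(\delta^+\mu_0,1)=Z(\delta^-\mu_0,\mathrm{sgn})=\Gamma_\C(k/2)$. Moreover $[\delta^\pm,\delta^\pm]_\sigma=\pm\beta_\sigma$, where $\beta_\sigma=(-1)^n\Gamma_\C(k)/4$.
\end{lemma}

\begin{proof}
The first claim is Euler's integral. Since $w_+$ and $w_-$ are isotropic, $[\delta^\pm\mu_m,\delta^\pm\mu_{-m}]_\sigma=\pm2(-1)^m[w_+,w_-]_\sigma$. Now use $[w_+,w_-]_\sigma=(4\pi)^{-k}\Gamma(k)$ and $\sum_m\binom{2n}{n+m}=2^{k-2}$.
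\end{proof}

\subsection{The cocycles for $\PGL_2(\C)$}

Put $\ell=k-1$ and let $|t|$ be the ordinary modulus. The representation $\Pi_\sigma$ is unitarily induced from the character $\diag(t,1)\mapsto(|t|/t)^\ell$. Its $K_\sigma$-types are $V(2\ell),V(2\ell+2),\dots$, each occurring once. The smallest consists of the functions
\[
f_R\begin{pmatrix}a&b\\c&d\end{pmatrix}=\frac{R(c,d)}{(|c|^2+|d|^2)^k},\qquad ad-bc=1,\quad R\in V(2\ell).
\]
On the other hand, $V(2\ell)$ is the largest $K_\sigma$-type of $\fp_\sigma\otimes V_\sigma\simeq V(2)\otimes V(2n)\otimes V(2n)$, and the projection onto it is multiplication. Therefore $C^1$ is the line spanned by
\[
c^+(X)(P\otimes P')=i^\ell(-1)^n\,\Gamma_\C(k)\,f_R,\qquad R=Q_X(x,y)\,P(x,y)\,P'(y,-x).
\]
The substitution in $P'$ converts the conjugate action of $\mathrm{SU}(2)$ into the standard one, and the constant is chosen for convenience. Put $c^-=*c^+\in C^2$ and $\delta^+=c^+(X_\sigma)$.

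We pass to the Kirillov model by the usual Jacquet integral. If $\phi(z)=f\big(\begin{smallmatrix}0&-1\\1&z\end{smallmatrix}\big)$ is integrable, it sends $f$ to
\begin{equation}\label{eq:fourier}
W(t)=|t|\,(t/|t|)^\ell\int_\C\phi(z)\,\psi_\sigma(-tz)\,dz.
\end{equation}

\begin{lemma}\label{lem:complex}
For $|m|\leq n$ we have
\[
Z\big(\delta^+(\mu_m\otimes\mu_{-m}),(t/\bar t)^m\big)=\Gamma_\C(k/2+m)\,\Gamma_\C(k/2-m).
\]
Moreover $\beta_\sigma:=[\delta^+,\delta^+]_\sigma=\Gamma_\C(k)^2/3$.
\end{lemma}

\begin{proof}
Put $j=m-m'$. Since $Q_{X_\sigma}=xy$, the vector $\delta^+(\mu_m\otimes\mu_{m'})$ corresponds to
\[
\phi_{m,m'}(z)=i^\ell(-1)^{m'}\frac{\Gamma_\C(k)\,z^{\ell+j}}{(1+|z|^2)^k}
=2i^\ell(-1)^{m'}\int_0^\infty z^{\ell+j}\,r^ke^{-2\pi r(1+|z|^2)}\,\frac{dr}r.
\]
This is $O(|z|^{-3})$, because $|j|\leq\ell-1$. The Fourier transform of $z^pe^{-2\pi r|z|^2}$ is $(-i\bar t)^p\,r^{-p-1}e^{-2\pi|t|^2/r}$. Inserting it in \eqref{eq:fourier} and replacing $r$ by $|t|/r$, we find
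\begin{equation}\label{eq:W}
W_{m,m'}(t)=2(-i)^{m+m'}(t/|t|)^{-j}\,|t|^k\int_0^\infty r^je^{-2\pi|t|(r+1/r)}\,\frac{dr}r.
\end{equation}
Take $m'=-m$ and use the variables $a=|t|r$ and $b=|t|/r$. The zeta integral becomes
\[
4\int_0^\infty\!\!\int_0^\infty a^{k/2+m}\,b^{k/2-m}\,e^{-2\pi(a+b)}\,\frac{da}a\frac{db}b,
\]
which proves the first claim.

The integral in \eqref{eq:W} is even in $j$, so $W_{-m,-m'}(-t)=(-1)^{j}\,\overline{W_{m,m'}(t)}$. This sign cancels the sign in $\Upsilon$. By \eqref{eq:fourier} and Plancherel's formula, $\int|W|^2d^\times t=\pi^{-1}\int|\phi|^2dz$. The binomial theorem now gives
\[
\beta_\sigma=\frac1\pi\int_\C\sum_{m,m'}\binom{2n}{n+m}\binom{2n}{n-m'}|\phi_{m,m'}(z)|^2\,dz
=\frac{\Gamma_\C(k)^2}\pi\int_\C\frac{|z|^2\,dz}{(1+|z|^2)^4}=\frac{\Gamma_\C(k)^2}3.\qedhere
\]
\end{proof}

\section{Local non-archimedean representations}\label{sec:finite}

Let $v$ be a finite place; we drop it from $q_v$ and $\varpi_v$. Write $L(s+\frac12,\Pi_v)=\sum_{j\geq0}a_jq^{-js}$, and put $a_j=0$ for $j<0$. The newvector of $\Pi_v$ is $W_v(t)=|d_F|_v^{-1/2}a_{\ord_v(d_vt)}$; see \cite{Sc}. Summing geometric series gives
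\begin{equation}\label{eq:unram}
Z(W_v,\rho_v)=\rho_v(d_v)^{-1}L(1/2,\Pi_v,\rho_v)\qquad\text{for unramified }\rho_v,
\end{equation}
and
\begin{equation}\label{eq:beta}
\beta_v:=[W_v,W_v]_v=|d_F|_v^{-1/2}\times
\begin{cases}
\zeta_v(1)L(1,\Pi_v,\ad)/\zeta_v(2)&\text{if }\ord_vN=0,\\
\zeta_v(2)&\text{if }\ord_vN=1,\\
1&\text{if }\ord_vN\geq2.
\end{cases}
\end{equation}

Given an Eichler order of $B$ of discriminant $N$, let $U_N\subset G(\A^\infty)$ be the image of its adelic units. For the standard order in $\mathrm M_2(F)$ this group is $U_0(N)$. Let $\varphi(g)=(gf_v,f_v)_v/(f_v,f_v)_v$, where $f_v$ spans the $U_{N,v}$-fixed line of $\pi_v$. We need the quantity
\[
J_v=\frac{L(1,\eta_v)}{\zeta_v(1)}\,\beta_v\int_{T(F_v)}\varphi(t)\chi_v(t)\,dt.
\]

\begin{lemma}\label{lem:finite}
Under Assumption \ref{ass}, the Eichler order can be chosen so that, for every finite $v$,
\[
J_v=|\fc^2D|_v^{1/2}\,\frac{\vol(U_0(N)_v)}{\vol(U_{N,v})}\times
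\begin{cases}
L(1,\eta_v)^2&\text{if }v\mid\fc,\\
2L(1/2,\Pi_v,\chi_v)&\text{if }v\in S_D,\\
L(1/2,\Pi_v,\chi_v)&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
We choose the order locally. At almost all $v$ any maximal order containing $\cO_{E_v}$ will do, so the local choices come from a global order. Put $U=U_{N,v}$ and $e=\ord_v\fc$. Let $T_j$ be the image of $(\cO_v+\varpi^j\cO_{E_v})^\times$ in $T(F_v)$, so that $e$ is the least $j$ with $\chi_v(T_j)=1$.

\emph{Case $e>0$.} We compute in $\Pi_v$ with $U=U_0(N)_v$. The result will be nonzero, so $B_v$ is indeed split, by Tunnell--Saito. Write $\cO_{E_v}=\cO_v[\theta]$. After a conjugation, the embedding is
\[
t=x+y\theta\longmapsto\begin{pmatrix}x+y\,\mathrm{Tr}\,\theta&y\varpi^{-e}\\-y\varpi^e\,\mathrm N\theta&x\end{pmatrix}.
\]
Scale $t$ so that $x,y$ are integral and one of them is a unit. As $e\geq\ord_vN$, the group $U$ contains the lower unipotent matrices with entry in $\varpi^e\cO_v$.

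If $y$ is not a unit, then $t\in T_0$, and one such matrix clears the lower left entry; so $t\in Uu(y\varpi^{-e})U$. If $y$ is a unit, two such matrices clear the diagonal, so $UtU$ depends only on $|\mathrm Nt|_v$. The latter reduction applies to $u(y\varpi^{-e})$ too. It follows that $\varphi$ is $T_0$-invariant outside $T_0$, and that on $T_0$ it equals $\varphi(u(y\varpi^{-e}))$.

In particular $\varphi$ is constant on each $T_j\setminus T_{j+1}$ and is $1$ on $T_e$. So $\varphi-\big(1-\varphi(u(\varpi^{-1}))\big)1_{T_e}$ is $T_{e-1}$-invariant, and its integral against $\chi_v$ vanishes. It remains to note that $\vol(T_e)=|d_FD|_v^{1/2}L(1,\eta_v)q^{-e}$ and that
\[
\beta_v\big(1-\varphi(u(\varpi^{-1}))\big)=\int_{d_v^{-1}\cO_v^\times}\big(1-\psi_v(t/\varpi)\big)W_v(t)^2\,d^\times t=|d_F|_v^{-1/2}\zeta_v(1).
\]

\emph{Case $e=0$, $E_v$ split.} Take $T$ diagonal and $U=U_0(N)_v$, and apply \eqref{eq:split} and \eqref{eq:unram}.

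\emph{Case $e=0$, $E_v$ a field, $v\nmid N$.} Take a maximal order containing $\cO_{E_v}$. Write $L(s+\frac12,\Pi_v)^{-1}=(1-z_1q^{-s})(1-z_2q^{-s})$, so that $z_1z_2=q^{-1}$. By \eqref{eq:beta},
\[
J_v=|D|_v^{1/2}\,\frac{L(1,\eta_v)(1+q^{-1})}{(1-z_1^2)(1-z_2^2)}\sum_{t\in T(F_v)/T_0}\varphi(t)\chi_v(t).
\]
If $v$ is inert, the numerator and the sum are $1$, and we are done. If $v$ is ramified, let $\varpi_E$ be a uniformizer of $E_v$ and put $\omega=\chi_v(\varpi_E)=\pm1$. Then $\varphi(\varpi_E)$ is the Hecke eigenvalue $q(z_1+z_2)$ divided by $q+1$. So the sum is $(1+\omega z_1)(1+\omega z_2)/(1+q^{-1})$, as required.

\emph{Case $e=0$, $E_v$ a field, $\ord_vN=1$.} Here $\Pi_v$ is the Steinberg representation twisted by an unramified character $\xi$ with $\xi^2=1$. By Tunnell--Saito there are three possibilities:
\begin{enumerate}
\item[(a)] $v$ is inert, and $B_v$ is a division algebra;
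\item[(b)] $v$ is ramified, $\chi_v(\varpi_E)=\xi(\varpi)$, and $B_v$ is a division algebra;
\item[(c)] $v$ is ramified, $\chi_v(\varpi_E)=-\xi(\varpi)$, and $B_v$ is split.
\end{enumerate}
In (a) and (b), $\pi_v$ is the character $\xi\circ\mathrm N$. In (c), take the order that stabilizes $\cO_{E_v}$ and $\varpi_E\cO_{E_v}$; then $\varpi_E$ acts on $f_v$ by the Atkin--Lehner sign $-\xi(\varpi)$. In all three cases $\varphi\chi_v=1$ on $T(F_v)$. Hence $J_v=\frac{q-1}{q+1}\zeta_v(2)$ in (a), and $J_v=2|D|_v^{1/2}\frac q{q+1}$ in (b) and (c). This is the claim, since the $L$-factors are $\zeta_v(2)$, $\zeta_v(1)$ and $\frac q{q+1}$ respectively, and the ratio of volumes is $\frac{q-1}{q+1}$ in (a) and (b).
\end{proof}

\section{Periods and global formulas}\label{sec:global}

\subsection{Normalized forms}

Let $\pi_\infty=\bigotimes_{\sigma\in\Sigma_B}\Pi_\sigma\otimes\bigotimes_{\sigma\notin\Sigma_B}V_\sigma$. A \emph{modular form} in $\pi$ is a homomorphism $\Phi:\pi_\infty\to\pi$ of Harish-Chandra modules for $G(F_\infty)$. These forms make up the representation $\pi^\infty$ of $G(\A^\infty)$. For sign vectors $\eps$ and $\lambda$, the second of lowest degree, put
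\[
c_\eps=\bigotimes_{\sigma\in\Sigma_B}c^{\eps_\sigma}\otimes\bigotimes_{\sigma\notin\Sigma_B}\mathrm{id},\qquad
\delta_\lambda=c_\lambda\Big(\bigwedge_{\sigma\in\Sigma_B}X_\sigma\Big):V\to\pi_\infty.
\]
The Petersson product is $\langle\Phi,\Phi\rangle_\lambda=(\Phi\delta_\lambda,\Phi\delta_\lambda)$, in the notation of \S\ref{sec:V}. We omit $\lambda$ when it is $1$. By Lemma \ref{lem:real}, $\langle\Phi,\Phi\rangle_\lambda=(-1)^{s_\lambda}\langle\Phi,\Phi\rangle$.

On $\PGL_2$, let $\Psi$ be the form such that $\Psi(w)$ has Kirillov function $w\otimes\bigotimes_{v\nmid\infty}W_v$. By \eqref{eq:RS},
\begin{equation}\label{eq:Psi}
\langle\Psi,\Psi\rangle=2\rprod_v\frac{\beta_v}{\zeta_v(1)}\neq0.
\end{equation}
On $G$, let $\Phi_0$ be the $U_N$-invariant form, unique up to sign, such that
\begin{equation}\label{eq:Phi0}
\langle\Phi_0,\Phi_0\rangle/\vol(U_N)=\langle\Psi,\Psi\rangle/\vol(U_0(N)).
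\end{equation}

\subsection{The Eichler--Shimura morphism and the periods}\label{sec:periods}

For a small open compact subgroup $U\subset G(\A^\infty)$, consider the manifold
\[
S_U=G(F)\backslash G(\A)/KU=G(F)_+\backslash\big(G(F_\infty)_+\times G(\A^\infty)\big)/KU,
\]
where $G(F)_+=G(F)\cap G(F_\infty)_+$. It carries the local system $V$, with the rational structure of Lemma \ref{lem:model}. A $U$-invariant form $\Phi$ defines a closed $V$-valued differential form $\omega_\eps(\Phi)$ by
\begin{equation}\label{eq:omega}
\big\langle\omega_\eps(\Phi)(gX),\,g_\infty\mu\big\rangle=\Phi\big(c_\eps(X)\mu\big)(g),
\end{equation}
for $g\in G(F_\infty)_+\times G(\A^\infty)$, $\mu\in V$ and $X\in\bigwedge^\bullet\bigoplus_{\sigma\in\Sigma_B}\fp_\sigma$.

We use the Eichler--Shimura--Harder isomorphism in the following form \cite{Ha,Bo}.
\begin{enumerate}
\item For $\eps$ of lowest or highest degree, $\Phi\mapsto[\omega_\eps(\Phi)]$ is injective and $G(\A^\infty)$-equivariant. Its image at level $U$ is the whole subspace of the cohomology in that degree on which almost all Hecke operators act as on $\pi$, and $G(F_\infty)/G(F_\infty)_+$ acts by the signs of $\eps$ at the real places. In particular, the image is defined over $L_\Pi$.
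\item If $S_U$ is not compact, rapidly decreasing forms such as $\omega_\eps(\Phi)$ compute $H_c^\bullet(S_U,V)$. The map $H_c^\bullet\to H^\bullet$ is bijective on the generalized Hecke eigenspaces of $\pi$, the boundary cohomology being Eisenstein.
\end{enumerate}
The \emph{period} $\Omega_\eps^\pi$ is defined by requiring $[\omega_\eps(\Phi_0)]/\Omega^\pi_\eps$ to be $L_\Pi$-rational. By (1) and (2),
\begin{equation}\label{eq:rational}
\omega_\eps(g\Phi_0)/\Omega^\pi_\eps\ \text{ defines an $L_\Pi$-rational class in $H^\bullet_c$, for all }g\in G(\A^\infty).
\end{equation}
Changing the Eichler order or the identifications of \S\ref{sec:prelim} transports all these objects by a conjugation, so it does not change the periods.

\begin{remark}
These are the periods of \cite{GM}, for $\lambda=1$. At a real place, the formula for $c_1^\pm$ in \cite[\S3.2]{GM} is our formula for $c^\pm$ times a common scalar. At a complex place their $c_1$ lies in the line $C^1$, and their $c_2$ is by its definition $\pm\frac12*c_1$. Rescaling both cocycles at a place rescales $\Psi$ and $\Phi_0$ inversely, because the normalizations involve only $\Psi\delta_1$ and $\Phi_0\delta_1$. So it leaves $\omega_\eps(\Phi_0)$ unchanged. Finally, our $\Psi$ is normalized as in \cite[\S5.3]{GM}: by \eqref{eq:unram} and Lemmas \ref{lem:real} and \ref{lem:complex}, the local zeta integrals of $\Psi(\delta_1\mu_{\underline0})$ are the local $L$-factors.
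\end{remark}

\begin{lemma}\label{lem:euler}
Let $v$ be finite and $\rho$ of finite order. Then $L(1/2,\Pi_v,\rho_v)\in L_\Pi(\rho)^\times$ and $L(1,\Pi_v,\ad)\in L_\Pi^\times$.
\end{lemma}

\begin{proof}
Both numbers are finite, as $\Pi_v$ is unitary and generic. By (1), $\Pi_v$ has a model over $L_\Pi$. So does its Jacquet module $M$, on which $F_v^\times$ acts through $\diag(t,1)$. The first claim follows from
\[
L(1/2,\Pi_v,\rho_v)^{-1}=\det\big(1-\varpi_v\mid(M\otimes\rho_v)^{\cO_v^\times}\big).
\]
The adjoint factor lies in $\Q$ unless $\Pi_v$ is a principal series $\pi(\xi,\xi^{-1})$ with $\xi^2$ unramified. In that case it is $\zeta_v(1)\det(1-\varpi_v^2\mid M)^{-1}$.
\end{proof}

\subsection{Toric periods}

Let $\chi$ be a unitary character of $T(F)\backslash T(\A)$; unitarity is automatic when $E$ is a field. Suppose that on $T(F_\infty)$ it equals $\chi_0(t)\prod_\nu t_\nu^{m_\nu}$, with $\chi_0$ locally constant and $|m_\nu|\leq n_\nu$. Here $\diag(t_\nu,1)$ is the image of $t$ at $\nu$. Let $\eps_\sigma=\chi_{0,\sigma}(-1)$ for $\sigma\in\Sigma_B$, and put
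\[
\cP(\Phi,\eps,\chi)=\int_{T(F)\backslash T(\A)}\chi(t)\,\Phi(\delta_\eps\mu_{\um})(t)\,dt.
\]

Let $K^T$ be the maximal compact subgroup of $T(F_\infty)_+$. Choose an open compact subgroup $O\subset T(\A^\infty)\cap U$ so small that $\chi(O)=1$ and $T(F)\cap K^TO=1$. The manifold $Y=T(F)\backslash T(\A)/K^TO$ maps properly to $S_U$. It has the invariant frame $(X_\sigma)_{\sigma\in\Sigma_B}$, dual to the forms $dy_\sigma/y_\sigma$. Evaluating \eqref{eq:omega} on this frame gives
\begin{equation}\label{eq:cap}
\cP(\Phi,\eps,\chi)=\vol(K^TO)\int_Y\chi(t^\infty)\,\langle\omega_\eps(\Phi),\mu_{\um}\rangle.
\end{equation}
So $\cP$ is the cap product with the fundamental class of $T$ studied in \cite{GM,Mo}.

By \S\ref{sec:measures}, $\vol(K^TO)\in|d_FD|^{1/2}\Q^\times$. Integration over $Y$ is rational on compactly supported cohomology. Hence \eqref{eq:rational}, \eqref{eq:cap} and Lemma \ref{lem:model} show that, for $\chi$ of finite order,
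\begin{equation}\label{eq:toric}
\cP(g\Phi_0,\eps,\chi)\in\Omega^\pi_\eps\,|d_FD|^{1/2}\sqrt{\alpha^{\un}}\;L_\Pi(\chi)\qquad\text{for all }g\in G(\A^\infty).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $e_v$ be the conductor exponent of $\rho_v$. By definition, $\mathfrak g(\rho)$ is the product over finite $v$ of the mean values $\mathfrak g(\rho_v)$ of $\rho_v(x)^{-1}\psi_v(xd_v^{-1}\varpi_v^{-e_v})$ on $\cO_v^\times$. The classical formula for the product of two Gauss sums gives
\begin{equation}\label{eq:gauss}
\mathfrak g(\rho)\,\mathfrak g(\rho^{-1})\in(-1)^{s_\eps}\prod_vq_v^{e_v}\cdot(\Q^\times)^2.
\end{equation}
This already accounts for the last sentence of the proposition.

Take $T$ diagonal in $\PGL_2$, so that $D=1$ and $\alpha=1$, and let $g=(u(\varpi_v^{-e_v}))_v$. Then $g_vW_v(t)=\psi_v(t\varpi_v^{-e_v})W_v(t)$. If $e_v>0$, only $t\in d_v^{-1}\cO_v^\times$ contributes to $Z(g_vW_v,\rho_v)$, which therefore equals $\rho_v(d_v)^{-1}\mathfrak g(\rho_v^{-1})$. The other local integrals are given by \eqref{eq:unram} and Lemmas \ref{lem:real} and \ref{lem:complex}. So \eqref{eq:hecke} and Lemma \ref{lem:euler} yield
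\[
\cP(g\Psi,\eps,\rho)\in(2\pi)^{-\uk/2}\,\mathfrak g(\rho^{-1})\,L(1/2,\Pi,\rho)\,L_\Pi(\rho)^\times.
\]
Now compare with \eqref{eq:toric} and use \eqref{eq:gauss}.
\end{proof}

\subsection{The Gross formula}

\begin{theorem}\label{thm:gross}
Let $\chi$, $\um$ and $\eps$ be as above, suppose that Assumption \ref{ass} holds, and take the Eichler order of Lemma \ref{lem:finite}. Then every $U_N$-invariant form $\Phi$ in $\pi$ satisfies
\[
\cP(\Phi,\eps,\chi)\,\cP(\Phi,\eps,\chi^{-1})
=\frac{2^{\#S_D}L_\fc(1,\eta)^2\,C}{|\fc^2D|^{1/2}}\;L^S(1/2,\Pi,\chi)\;
\frac{\langle\Phi,\Phi\rangle}{\langle\Psi,\Psi\rangle}\;\frac{\vol(U_0(N))}{\vol(U_N)},
\]
where $L_\fc(1,\eta)=\prod_{v\mid\fc}L(1,\eta_v)$ and
\[
C=(-1)^{s_\eps}\,4^{r_{1,B}+2r_2}\,\pi^{-r_1^B}\prod_\nu\frac{\Gamma(\frac{k_\nu}2-m_\nu)\,\Gamma(\frac{k_\nu}2+m_\nu)}{(-1)^{m_\nu}(2\pi)^{k_\nu}}.
\]
\end{theorem}

\begin{proof}
We may assume that $\Phi\neq0$. In the factorization of the Petersson pairing on $\pi$, take $[\ ,\ ]_\sigma$ at $\sigma\in\Sigma_B$ and $\langle\ ,\ \rangle$ at the other infinite places. The local factor of $\langle\Phi,\Phi\rangle$ is then $\beta_\sigma$ at $\sigma\in\Sigma_B$, it is $\dim V_\sigma=k_\sigma-1$ at $\sigma\notin\Sigma_B$, and it is $(f_v,f_v)_v$ at finite $v$. Multiplying \eqref{eq:wald} by \eqref{eq:Psi}, we obtain
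\[
\cP(\Phi,\eps,\chi)\,\cP(\Phi,\eps,\chi^{-1})\,\frac{\langle\Psi,\Psi\rangle}{\langle\Phi,\Phi\rangle}=\rprod_vJ_v,\qquad\mathcal L=L(1/2,\Pi,\chi).
\]
At finite places $J_v$ is given by Lemma \ref{lem:finite}. Note that $L(1/2,\Pi_v,\chi_v)=1$ if $v\mid\fc$ and $v\nmid N$. It remains to check that the factors $J_\sigma$ at infinity have product $C$.

For $\sigma\in\Sigma_B$, the two factors $\beta_\sigma$ cancel and $L(1,\eta_\sigma)=\zeta_\sigma(1)$. So $J_\sigma$ is just the integral \eqref{eq:split}. Since $\chi$ is unitary, its exponent at a real $\sigma$ is $0$, and its exponents at a complex $\sigma$ are of the form $(m,-m)$. Lemmas \ref{lem:real} and \ref{lem:complex} give, respectively,
\[
J_\sigma=\eps_\sigma\Gamma_\C(k/2)^2\qquad\text{and}\qquad J_\sigma=\Gamma_\C(k/2+m)^2\,\Gamma_\C(k/2-m)^2.
\]
For $\sigma\notin\Sigma_B$ we have $L(1,\eta_\sigma)=1/\pi$, and the integrand is constant on a torus of volume $2$. By Lemma \ref{lem:real},
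\[
J_\sigma=\frac1\pi\cdot\frac{\beta_\sigma}{k-1}\cdot2\langle\mu_m,\mu_{-m}\rangle=\frac{(-1)^m\,(n+m)!\,(n-m)!}{\pi\,(2\pi)^k}.
\]
The product of these factors is $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Apply Theorem \ref{thm:gross} to $\Phi_0$, with $\chi=\chi^{-1}$ and $\um=\underline0$. By \eqref{eq:Phi0},
\[
\cP(\Phi_0,\eps,\chi)^2\in\frac{(-1)^{s_\eps}\,2^{\#S_D}\,L^S(1/2,\Pi,\chi)}{\pi^{r_1^B}\,\pi^{\uk}\,|\fc|\,|D|^{1/2}}\,(\Q^\times)^2.
\]
By \eqref{eq:toric}, the left side is $(\Omega^\pi_\eps)^2\,|d_FD|\,\alpha^{\un}$ times a square in $L_\Pi$.
\end{proof}

\subsection{The cup product}

\begin{theorem}\label{thm:cup}
Let $\eps$ be of lowest degree and let $\Phi$ be $U$-invariant. Then
\[
\kappa\,\vol(U)\int_{S_U}\langle\omega_\eps(\Phi)\wedge\omega_{-\eps}(\Phi)\rangle=\pm(2i)^{r_{1,B}}\,3^{r_2}\,\langle\Phi,\Phi\rangle.
\]
\end{theorem}

\begin{proof}
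By \S\ref{sec:arch} we have $c_{-\eps}=\pm i^{r_{1,B}}*c_\eps$. Since $\Upsilon$ is dual to the pairing on $V$, formula \eqref{eq:omega} shows that the left side is
\[
\pm i^{r_{1,B}}\sum_X\big(\Phi\,c_\eps(X),\Phi\,c_\eps(X)\big).
\]
Here $X$ runs over the $2^{r_{1,B}}3^{r_2}$ wedge products that take one vector from an orthonormal basis of each $\fp_\sigma$. Every such $X$ is the image of $\bigwedge_\sigma X_\sigma$ under some $h\in K$, and then $c_\eps(X)=h\,\delta_\eps\,h^{-1}$. The Petersson pairing and $\Upsilon$ are invariant under $h$. So every term equals $\langle\Phi,\Phi\rangle_\eps=(-1)^{s_\eps}\langle\Phi,\Phi\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
Write $\sim$ for equality modulo $L_\Pi^\times$. Take $\Phi=\Phi_0$ and $U\subset U_N$ in Theorem \ref{thm:cup}. The integral is nonzero by \eqref{eq:Psi} and \eqref{eq:Phi0}. It is a cup product, so it is $\sim\Omega^\pi_\eps\Omega^\pi_{-\eps}$ by \eqref{eq:rational} and Lemma \ref{lem:model}. Hence
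\[
\kappa\,i^{r_{1,B}}\,\Omega^\pi_\eps\,\Omega^\pi_{-\eps}\sim\frac{\langle\Phi_0,\Phi_0\rangle}{\vol(U_N)}=\frac{\langle\Psi,\Psi\rangle}{\vol(U_0(N))}.
\]
By \eqref{eq:Psi}, \eqref{eq:beta} and Lemmas \ref{lem:real}, \ref{lem:complex} and \ref{lem:euler},
\[
\langle\Psi,\Psi\rangle\sim\pi^{r_2}\,\pi^{-\uk}\,|d_F|^{1/2}\,\frac{L(1,\Pi,\ad)}{\zeta_F(2)}.
\]
Finally $\vol(U_0(N))\sim|d_F|^{1/2}/\zeta_F(2)$, and the proposition follows from \eqref{eq:kappa}.
\end{proof}

\end{document}
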